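# Hedging larger risks flattens the hedge at every strike

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selmi and Bouchaud found in a numerical example that hedging a call by minimizing the fourth moment of the wealth balance, instead of its variance, lowers the Gamma. We prove that for every symmetric unimodal price distribution and every strike, the static hedge moves monotonically towards 1/2 as the risk measure becomes more sensitive to extremes. This covers all moments of order p ≥ 2, and unimodality cannot be dropped. For Gaussian variance mixtures, the expected Gamma costs of an at-the-money option then decrease strictly. We also prove flattening and lower Gamma costs for an exact multi-period optimum, that of the exponential risk measure with stochastic volatility.

&nbsp;

When returns have fat tails, or trading takes place at discrete dates, an option cannot be replicated. Its writer must choose which feature of the residual risk to make small. The usual choice is the variance [1,2,3], which is tractable but gives little weight to rare large losses.

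Selmi and Bouchaud [4] proposed the fourth moment instead. For a symmetric exponential distribution they computed a static hedge that varies less with the price than the variance hedge, and they argued that this effect is generic and saves transaction costs. Pochart and Bouchaud [5] saw the same flattening in Monte Carlo simulations with a local expected shortfall. Rigorous work on exponential utility has established duality [6], an ordering of prices under stochastic volatility [7], and a scaling limit of prices under discrete trading [8]. We know of no theorem that orders the hedges themselves. The closest analogue is Kovchegov's monotonicity in p of the best L^p constant approximation to a variable with decreasing density [9].

We obtain three results. Theorem 1 orders the static hedges of [4] for all symmetric unimodal laws, all strikes and a large class of risk functions. Theorem 2 turns this ordering into an exact inequality for expected Gamma costs. Theorem 3 treats the fully dynamic problem. It needs a separate argument, because the time-translated static hedge used in [4] turns out to be far from optimal when rehedging is frequent.

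We take zero interest rate and zero drift. The wealth balance of the writer of a call with strike $x_s$ is

$$\Delta W={\cal C}-(x_N-x_s)_++\sum_{i=0}^{N-1}\phi_i\,(x_{i+1}-x_i),$$

where the premium is fixed by $\langle\Delta W\rangle=0$. We use the moneyness $y_i=x_i-x_s$ and the centred hedge $u_i=2\phi_i-1$. All hedges below are odd functions of $y$, so *flatter* means smaller for $y>0$. The Gamma is $\Gamma=u'/2$.

Consider first a static hedge, and write $y=y_0$ and $\xi=x_N-x_0$. Then $-2\Delta W=r(\xi)$, where

$$r(z)=|y+z|-uz-c,\qquad c=\langle|y+\xi|\rangle .$$

Let $u_\ell(y)$ minimize $\langle\ell(r)\rangle$. We call $\ell$ *admissible* if it is even and $C^2$, if $\omega=\ell''$ is positive and nondecreasing on $(0,\infty)$, and if $\langle(1+\xi^2)\,\omega(k+k|\xi|)\rangle<\infty$ for all $k>0$. The function $|t|^p$ with $p\ge2$ is admissible when $\langle|\xi|^p\rangle<\infty$, and we write $u_p$ for its hedge.

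**Theorem 1.** *Let $\xi$ have an even density $f$, nonincreasing on $(0,\infty)$. Let $\ell_1,\ell_2$ be admissible, with $\ell_2''/\ell_1''$ strictly increasing on $(0,\infty)$. For every $y>0$ with $P(\xi>y)>0$,*

$$0<u_{\ell_2}(y)<u_{\ell_1}(y)<1 .$$

*In particular, $u_p(y)$ is strictly decreasing in $p\ge2$.*

*Suppose moreover that $\xi=\sqrt v\,Z$, with $Z$ standard Gaussian and $v>0$ independent of $Z$. Then every $u_\ell$ is nondecreasing in $y$, with limits $\pm1$. For $y>0$ it is at most the Black–Scholes hedge of the same variance, $u_{BS}={\rm erf}\big(y/\sqrt{2\langle v\rangle}\big)$.*

These Gaussian variance mixtures include the symmetric exponential, Student, and symmetric normal inverse Gaussian laws.

To prepare the proof, fix $y>0$. The optimum is the zero of the strictly decreasing function $G_\ell(u)=\langle\xi\,\ell'(r)\rangle$. For $z>0$ we have $r(z)-r(-z)=2[\min(y,z)-uz]$, so $G_\ell(0)>0>G_\ell(1)$. For $0<u<1$ put

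$$m=c-uy,\qquad n=\frac yu-c,\qquad a_t=\frac{t+c+y}{1+u},\qquad b_t=\frac{t+c-y}{1-u}.$$

The minimum of $r$ is $-m<0$, and $\{r\le t\}=[-a_t,b_t]$ for $t\ge-m$. Direct substitution gives

$$a_t-c=\frac{t+un}{1+u},\qquad b_t-c=\frac{t-un}{1-u},\qquad Q(t):=\frac{b_t^2-a_t^2}{2}=\frac{2u(t+m)(t-n)}{(1-u^2)^2}.\tag{1}$$

Let $D(t)=\langle\xi\,1_{r>t}\rangle$. It vanishes for $t<-m$, and otherwise

$$D(t)=\int_{|b_t|}^{a_t}zf(z)\,dz,\qquad\text{so } D\ge0\text{ for }t\le n\text{ and }D\le0\text{ for }t\ge n.\tag{2}$$

Since $\langle\xi\rangle=0$ and $\omega$ is even,

$$G_\ell(u)=\int_0^\infty\omega(t)H(t)\,dt,\qquad H(t)=D(t)+D(-t).\tag{3}$$

If $H$ changed sign only once, the classical single-crossing argument [10] would finish the proof. But an even risk function also penalizes gains, and the two terms of $H$ compete for $n<t<m$. The next lemma controls this range, using unimodality and the fair premium together.

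**Lemma 1.** *Assume $n>0$ and put $s_0=\max(n,\sqrt{mn})$. Then $H\ge0$ on $[0,s_0]$, and $\int_s^\infty H\le0$ for every $s\ge s_0$.*

*Proof.* By (2), $H\ge0$ on $[0,n]$ and $H\le0$ beyond $\max(m,n)$. We may therefore assume $n<m$. For $n<t\le s_0$, the integral $D(-t)$ involves only $z\le a_t$, and $D(t)$ only $z\ge a_t$. Hence

$$H(t)\ge-f(a_t)[Q(t)+Q(-t)]\ge0,$$

since the bracket is a positive multiple of $t^2-mn$.

It remains to treat $s_0\le s<m$. With $\psi(t)={\rm sgn}(t)(|t|-s)_+$ we have $\int_s^\infty H=\langle\xi\psi(r)\rangle$. Define

$$\alpha=\frac{u(m-n)}{1-u^2},\qquad F(L)=-\int_{-L}^{L}\big[z\psi(r(z))+\alpha r(z)\big]\,dz .$$

The density $f$ is a mixture of uniform densities on intervals $[-L,L]$ (Khinchin's representation), and $\langle r\rangle=0$. So it suffices to show that $F\ge0$.

The function $F$ is $C^1$, with $F(0)=0$ and

$$F'(L)=2\alpha[c-\max(y,L)]-Lj(L),\qquad j(L)=\psi(r(L))-\psi(r(-L)).$$

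Write $a=a_s$, $b=b_s$, $a'=a_{-s}$, $b'=b_{-s}$ and $L_0=\max(y,b')$. Then $L_0<a'<c<a<b$, and

$$j(L)=\begin{cases}(1+u)(a'-L),&L_0\le L\le a',\\ 0,&a'\le L\le a,\\ -(1+u)(L-a),&a\le L\le b,\\ -2u(L-c-n),&L\ge b.\end{cases}$$

Put $A=a-c$ and $B=b-c$. By (1),

$$AB=(c-a')(c-b')=\frac{s^2-u^2n^2}{1-u^2}.$$

We need two estimates. First, $Q(t)\ge2\alpha t/(1-u^2)$ when $t^2\ge mn$. Integrating over the level sets of $r$ therefore gives

$$-\int_0^{a'}zj(z)\,dz=\int_{-m}^{-s}Q(t)\,dt\ge\frac{\alpha(s^2-m^2)}{1-u^2}.$$

For $L\ge y$ we have $F(L)=\alpha[c^2-y^2-(L-c)^2]-\int_0^Lzj\,dz$. Also $c^2-y^2=(m^2-u^2n^2)/(1-u^2)$. Thus

$$F(L)\ge\alpha[AB-(L-c)^2]-\int_{a'}^Lzj(z)\,dz\qquad(L\ge y).\tag{4}$$

The second estimate is

$$\alpha\le ua\,\frac{s-n}{s-un}=ua\,\frac{B-n}{B}=\frac{(1+u)a}{2}\,\frac{B-A}{B}.\tag{5}$$

Its right side increases with $s$, so we check it at $s^2=mn$. There $(1-u^2)\alpha=u(s+m)(s-n)/s$ and $(1-u^2)a=s+m-u(s-n)$. The inequality reduces to $s(s-n)\le n(s+m)$, which holds.

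We now go through four ranges of $L$.

(i) On $[a',a]$ we have $(L-c)^2\le AB$, so (4) gives $F\ge0$.

(ii) On $[a,b]$, put $w=L-c$. The last term of (4) is at least $(1+u)a(w-A)^2/2$. By (5),

$$\frac{F(L)}{\alpha}\ge AB-w^2+\frac{B(w-A)^2}{B-A}=\frac{A(B-w)^2}{B-A}\ge0 .$$

(iii) For $L\ge b$, we have $F'=2w[uL(w-n)/w-\alpha]\ge0$ by (5). So $F$ stays nonnegative.

(iv) On $[0,L_0]$, the ratio $Lj(L)/[c-\max(y,L)]$ is nondecreasing. Indeed, on $[0,y]$ the function $j$ is nonnegative and nondecreasing, and on $(y,L_0]$ the ratio equals $2uL[1+n/(c-L)]$. Thus $F'$ can only change sign from plus to minus there, and the minimum of $F$ over $[0,L_0]$ is at an endpoint.

A negative minimum of $F$ over $[0,a']$ would therefore be attained at a critical point $L\in[L_0,a')$. At such a point $(1+u)L(a'-L)=2\alpha(c-L)$. The last term of (4) is at least $(1+u)L(a'-L)^2/2=\alpha(c-L)(a'-L)$. Hence

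$$F(L)\ge\alpha[AB-(c-L)(c-a')]\ge0,$$

because $L\ge b'$. This contradiction completes the proof. ∎

*Proof of Theorem 1.* Suppose first only that $k=\omega_2/\omega_1$ is nondecreasing, and that $n>0$ at $u=u_{\ell_1}$. Put $g=\omega_1\,[k-k(s_0)]$. This function is nonpositive before $s_0$, and nonnegative and nondecreasing after it. By (3) and Lemma 1,

$$G_{\ell_2}(u)=\int_0^{s_0}gH\,dt+\int_{s_0}^\infty\Big(\int_s^\infty H\Big)dg(s)\le0.\tag{6}$$

Hence $u_{\ell_2}\le u_{\ell_1}$.

To check that $n>0$, let $Y=|\xi|$. Then $u_2=\langle Y\min(y,Y)\rangle/\langle Y^2\rangle$ and $c=\langle\max(y,Y)\rangle$. Chebyshev's covariance inequality gives

$$y\langle Y^2\rangle=\langle Y\min(y,Y)\max(y,Y)\rangle>\langle Y\min(y,Y)\rangle\,c,$$

so $n>0$ at $u_2$. Taking $\ell_1(t)=t^2$ in (6) shows that $u_\ell\le u_2$ for every admissible $\ell$. Therefore $n>0$ at every $u_\ell$.

For strictness, note that $D>0$ just above $-m$. The equation $G_{\ell_1}=0$ then forces $D(t)<0$ for some $t>n$. So $f>0$ on $(0,a_n]$, and $H>0$ on $(0,n)$. If $k$ is strictly increasing, the first integral in (6) is negative.

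Now let $\xi=\sqrt v\,Z$. Gaussian integration by parts gives $u_2=\langle v\,{\rm erf}(y/\sqrt{2v})\rangle/\langle v\rangle$. The function $v\,{\rm erf}(y/\sqrt{2v})$ is concave in $v$, being the perspective of the concave function ${\rm erf}\sqrt{z/2}$. Jensen's inequality gives $u_2\le u_{BS}$. Since ${\rm erf}(y/\sqrt{2v})$ decreases with $v$, we also have $u_2\le\rho:=P(|\xi|<y)=c'(y)$.

By implicit differentiation, $u_\ell'$ has the sign of

$$\partial_yG_\ell=\big\langle\xi\,[{\rm sgn}(y+\xi)-\rho]\,\omega(r)\big\rangle .\tag{7}$$

We have $r\le(1-u)\xi$ for $\xi>-y$, and $r\le(1+u)|\xi|$ for $\xi<-y$. Since $u\le\rho$, in both cases

$$\xi\,[{\rm sgn}(y+\xi)-\rho]\ge\frac{1-\rho}{1-u}\,r .$$

The density of $r$ is $q(t)=f(a_t)/(1+u)+f(b_t)/(1-u)$ for $t>-m$. It satisfies $q(t)\le q(-t)$ for $0<t<m$, while $q(-t)=0$ for $t>m$. Using $\langle r\rangle=0$,

$$\langle r\,\omega(r)\rangle=\int_0^\infty t\,[\omega(t)-\omega(m)]\,[q(t)-q(-t)]\,dt\ge0 .$$

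Thus $u_\ell'\ge0$. Finally, as $y\to\infty$, $G_\ell(u)\to\langle\xi\,\ell'((1-u)\xi)\rangle>0$ for each $u<1$. So $u_\ell\to1$. ∎

At the money, (7) gives

$$\Gamma_\ell(0)=\frac{\langle Y\omega(Y-c)\rangle}{2\langle Y^2\omega(Y-c)\rangle},\qquad c=\langle Y\rangle .$$

By Theorem 1, $\Gamma_p(0)$ is nonincreasing in $p$. For the symmetric exponential law, $\Gamma_4/\Gamma_2=3/7$. Symmetry alone is not enough. If $Y$ equals 1 or 2 with probabilities 1/4 and 3/4, then $\Gamma_4=5/14$ exceeds $\Gamma_2=7/26$.

A smaller Gamma at one price does not by itself imply lower costs, because the price moves. To compare costs, consider the model

$$y_{i+1}-y_i=\eta_i=\sqrt{v_i}\,Z_i,\tag{8}$$

where the $Z_i$ are independent standard Gaussians, independent of the positive process $(v_i)$. Define the *Gamma cost*

$$K=\sum_{i=0}^{N-2}\big\langle|\phi_i(y_{i+1})-\phi_i(y_i)|\big\rangle,\qquad N\ge2.$$

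It is the expected number of shares traded in response to price moves, and it is the finite-step form of the quantity $\Gamma|\delta x|$ used in [4,5].

**Theorem 2.** *In model (8), let $y_0=0$. Let $u_i,\tilde u_i$ be bounded, odd, nondecreasing functions of $y$, which may also depend on the variances. If $u_i<\tilde u_i$ on $(0,\infty)$ for all $i$, then $K<\tilde K$.*

*Proof.* Condition on the variances and on $e=|\eta_i|$. Since $u_i$ is odd and nondecreasing, and $y_i$ is symmetric,

$$\langle|u_i(y_{i+1})-u_i(y_i)|\rangle=\tfrac12\langle u_i(y_i+e)-u_i(y_i-e)\rangle=\langle u_i(y_i+e)\rangle .$$

The law of $y_i$ is a mixture of uniform laws on intervals $[-L,L]$. For each of them the last average equals $(2L)^{-1}\int_{|L-e|}^{L+e}u_i$, or $u_i(e)$ if $L=0$. This increases strictly when $u_i$ is replaced by $\tilde u_i$. ∎

The translated strategy of [4] uses, at each date, the static hedge for the remaining price change. Suppose that the hedger observes the variances as they occur, or that they are independent and unobserved. In both cases the remaining change is conditionally a Gaussian variance mixture. Theorems 1 and 2 then give

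$$K_q<K_p\qquad(2\le p<q)$$

for every $N\ge2$, provided the moment of order $q$ is finite. This includes independent Student or symmetric exponential increments.

The flatter static hedge also reduces large losses. By (2), $\partial_u\langle(r-t)_+\rangle=-D(t)\ge0$ when $t+c\ge y/u$. So passing from $u_{\ell_1}$ to $u_{\ell_2}$ can only lower the expected excess loss above any level $t\ge y/u_{\ell_2}-c$.

The same holds for the probability of a large loss if $z^3f(z)$ is nonincreasing for $z\ge z_1$. Take $w=t+c\ge2\max(y/u_{\ell_2},z_1)$. For $u\ge u_{\ell_2}$ we have $b_t\ge a_t\ge z_1$ and $uw\ge2y$, so

$$\partial_uP(r>t)=\frac{a_tf(a_t)}{1+u}-\frac{b_tf(b_t)}{1-u}\ge a_t^3f(a_t)\Big[\frac{1+u}{(w+y)^2}-\frac{1-u}{(w-y)^2}\Big]\ge0 .$$

We now turn to the dynamic optimum. The translated quartic hedge was found in [4] to be close to it for $N=2$. This does not persist for large $N$. Take $v_i=1/N$, and let $u_2,u_4$ be the static hedges for a standard Gaussian. The residual of the variance hedge is orthogonal to all trading gains. The translated quartic hedge therefore satisfies

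$$\langle\Delta W^4\rangle^{1/2}\ge\langle\Delta W^2\rangle\ge\frac1{4N}\sum_{i=0}^{N-1}\Big\langle(u_4-u_2)^2\Big(\frac{y_i}{\sqrt{1-i/N}}\Big)\Big\rangle .$$

By Theorem 1, this Riemann sum has a positive limit. The Black–Scholes error, in contrast, is a Brownian integral whose bounded integrand tends to zero, so its fourth moment tends to zero. The ratio of the translated risk to the optimal risk diverges.

We therefore ask whether the saving survives exact optimization. We use the exponential risk $\langle e^{-2\gamma\Delta W}\rangle$ with $\gamma>0$, which weights large losses more heavily than any moment. In model (8), we make three assumptions:

- The variance $v_i$ is known at date $i$.
- The conditional law of $v_{i+1}$ is stochastically nondecreasing in each of $v_0,\dots,v_i$.
- For every history, $\langle e^{\gamma^2\Sigma_i/2}\rangle_i<\infty$. Here $\Sigma_i=v_i+\dots+v_{N-1}$, and $\langle\cdot\rangle_i$ is the average given $v_0,\dots,v_i$.

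These assumptions allow volatility clustering with long memory. The variance-optimal hedge is $u_i^0(y)=\langle{\rm erf}(y/\sqrt{2\Sigma_i})\rangle_i$.

**Theorem 3.** *Let $u_i^\gamma$ minimize the exponential risk over all adapted strategies. At every date, for every variance history and every $y>0$,*

$$0\le u_i^\gamma(y)<u_i^0(y),\qquad 0\le\Gamma_i^\gamma(y)<\frac1{2\gamma v_i}.$$

*Hence $K^\gamma<K^0$ for an at-the-money option. If the variances are deterministic, both $u_i^\gamma(y)$ and the at-the-money cost $K^\gamma$ are strictly decreasing in $\gamma$.*

We first study one step. Let ${\cal V}$ be the set of even, convex, 1-Lipschitz functions. For $V\in{\cal V}$ and $\eta$ centred Gaussian of variance $v$, put

$$TV(y)=\min_u\frac1\gamma\log\big\langle e^{\gamma[V(y+\eta)-u\eta]}\big\rangle,$$

and call the minimizer $U_\gamma[V](y)$. The expression being minimized is jointly convex in $(y,u)$, so $TV\in{\cal V}$. Also $TV$ is nondecreasing in $V$ and, by Jensen's inequality, in $v$.

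Let $M(h)$ be the mean of the density proportional to $\exp[\gamma V(z)-z^2/2v+hz]$. It is smooth and odd, with $M'>0$. Integration by parts gives $|M(h)-vh|\le\gamma v$, so $M$ is a bijection of the line. With $h=y/v-\gamma u$, the first-order condition reads $M(h)=y$. Together with the envelope theorem, this gives

$$U_\gamma[V](y)=\frac1\gamma\Big[\frac yv-M^{-1}(y)\Big]=(TV)'(y).\tag{9}$$

In particular $0\le U_\gamma[V]'<1/(\gamma v)$. For $\gamma=0$ we use the variance hedge $U_0[V]=\langle\eta V(y+\eta)\rangle/v=\langle V'(y+\eta)\rangle$.

**Lemma 2.** *For $V,\tilde V\in{\cal V}$, the following statements hold on $(0,\infty)$.*

*(a) If $V'\le\tilde V'$ and $\gamma>0$, then $U_\gamma[V]\le U_\gamma[\tilde V]$.*

*(b) If $V$ is nonconstant and $V'$ is concave, then $U_\gamma[V]$ is strictly decreasing in $\gamma\ge0$.*

*(c) If $V'$ is concave and $\gamma>0$, then $U_\gamma[V]$ is concave.*

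*Proof.* (a) For $h>0$, $M(h)$ is the average of the increasing function $z\tanh(hz)$ under the weight $\cosh(hz)\,e^{\gamma V-z^2/2v}$ on $z>0$. Multiplying the weight by the nondecreasing function $e^{\gamma(\tilde V-V)}$ cannot lower this average. Now use (9).

(b) Let $\gamma_2>\gamma_1\ge0$ and $u=U_{\gamma_1}[V](y)$. Put $r(z)=V(y+z)-uz$ and $d(z)=r(z)-r(-z)$. Since $V'$ is odd and is concave on $(0,\infty)$, the derivative

$$d'(z)=V'(y+z)+V'(y-z)-2u$$

is nonincreasing for $z>0$. So $d$ is concave there, with $d(0)=0$. It is not identically zero, since that would force $u=0$ and make $V$ periodic. The first-order condition then requires $d$ to take both signs. Hence $d>0$ on some interval $(0,z_*)$ and $d<0$ beyond it.

Let $t_*=r(\pm z_*)$ and $D(t)=\langle\eta\,1_{r(\eta)>t}\rangle$. For $t<t_*$, convexity places $\{r\le t\}$ inside $(-z_*,z_*)$. This set contains $-z$ whenever it contains $z>0$, so $D(t)\ge0$. For $t>t_*$, the set $\{r>t\}$ lies outside $[-z_*,z_*]$ and has the same property. So $D(t)\le0$ there, strictly on a set of positive measure.

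The first-order condition is $\int e^{\gamma_1t}D\,dt=0$. Consequently

$$\frac{\langle\eta\,e^{\gamma_2r}\rangle}{\gamma_2}=\int e^{\gamma_1t}\big[e^{(\gamma_2-\gamma_1)t}-e^{(\gamma_2-\gamma_1)t_*}\big]D(t)\,dt<0 .$$

The optimum for $\gamma_2$ thus lies strictly below $u$.

(c) We use the Griffiths–Hurst–Sherman inequality in the form proved by Ellis, Monroe and Newman [11]. If $\Phi$ is even and $C^1$, grows at least quadratically, and has $\Phi'$ convex on $[0,\infty)$, then the mean of the density proportional to $e^{hz-\Phi(z)}$ is concave in $h\ge0$.

Apply this to $\Phi=z^2/2v-\gamma V$. A corner of $V$ at zero is removed by replacing $V'(z)$ with $\min(V'(z),z/\epsilon)$ for $z>0$ and letting $\epsilon\to0$. So $M^{-1}$ is convex on $(0,\infty)$, and (9) gives the claim. ∎

*Proof of Theorem 3.* Set $V_N(y)=|y|$ and

$$\bar V_i=\frac1\gamma\log\langle e^{\gamma V_{i+1}}\rangle_i,\qquad V_i=T\bar V_i,$$

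where $T$ uses the variance $v_i$. Past gains factor out of the exponential, so backward induction shows that $u_i^\gamma=U_\gamma[\bar V_i]=V_i'$ is the optimal strategy. The third assumption makes these functions finite, by comparison with $u\equiv0$. They lie in ${\cal V}$, and (9) gives the bounds on $\Gamma_i^\gamma$.

By the second assumption and the monotonicity of $T$, $V_i(y)$ is nondecreasing in each of $v_0,\dots,v_i$. By the same assumption, $u_i^0(y)$ is nonincreasing in each of them when $y>0$.

Suppose that $V_{i+1}'\le u_{i+1}^0$ on $(0,\infty)$. This is true at maturity, with $u_N^0={\rm sgn}$. For $y>0$,

$$\bar V_i'\le\frac{\langle e^{\gamma V_{i+1}}u_{i+1}^0\rangle_i}{\langle e^{\gamma V_{i+1}}\rangle_i}\le\langle u_{i+1}^0\rangle_i=:\tilde V' .$$

The second inequality is Chebyshev's, in the variable $v_{i+1}$. It expresses the mechanism: the exponential weight favours high future volatility, for which the hedge is flatter.

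The function $\tilde V'$ is a mixture of error functions (or the sign function), so it is concave on $(0,\infty)$. Lemma 2(a,b) gives

$$u_i^\gamma\le U_\gamma[\tilde V]<U_0[\tilde V]=u_i^0,$$

which closes the induction.

For deterministic variances, $\bar V_i=V_{i+1}$, and Lemma 2(c) shows that every $V_i'$ is concave on $(0,\infty)$. For $\gamma_2>\gamma_1>0$, a second backward induction gives

$$u_i^{\gamma_2}=U_{\gamma_2}[V_{i+1}^{\gamma_2}]\le U_{\gamma_2}[V_{i+1}^{\gamma_1}]<U_{\gamma_1}[V_{i+1}^{\gamma_1}]=u_i^{\gamma_1}.$$

Theorem 2 gives the statements about costs. ∎

The Gamma cost omits trades caused by the passage of time and by news about volatility. For deterministic variances, the omitted part is bounded uniformly in $N$. Lemma 2(b,c) gives $u_i^\gamma(y)\le\langle u_{i+1}^\gamma(y+\eta_i)\rangle\le u_{i+1}^\gamma(y)$ for $y>0$. When $y_0=0$, $|y_i|$ increases stochastically with $i$, and so

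$$\sum_i\langle|\phi_{i+1}(y_{i+1})-\phi_i(y_{i+1})|\rangle\le\frac12\sum_i\big\langle|u_{i+1}(y_{i+1})|-|u_i(y_i)|\big\rangle\le\frac12 .$$

The full expected rehedging volume thus differs from $K$ by at most half a share. For comparison, $K^0\sim\sqrt N/\pi$ when the variances are equal.

The assumption that $v_i$ is known at date $i$ cannot simply be removed. Let the last increment $\eta$ be a Gaussian mixture with density $f$ and hidden variance. Expanding its one-step value $V$ to second order at $(y,u)=(0,0)$ gives

$$V''(0)=2f(0)+\gamma\Big[1-\frac{\langle|\eta|\rangle^2}{\langle\eta^2\rangle}-2f(0)\langle|\eta|\rangle\Big]+O(\gamma^2).$$

Take the variance equal to $\epsilon^{-3/2}$ with probability $\epsilon$, and to 1 otherwise. The bracket tends to $1-2/\pi>0$ as $\epsilon\to0$. If the preceding step is Gaussian with vanishing variance, its hedge tends to $V'$. So for small $\epsilon$, and then small $\gamma$, that hedge is *steeper* near the money than the variance hedge.

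Independent fat-tailed increments can still be treated under the local expected shortfall of [5]. Let them have symmetric unimodal densities and finite mean, and put $V(y)=\langle|y+x_N-x_{i+1}|\rangle$. Convolution preserves symmetric unimodality, so $V'$ is concave on $(0,\infty)$. We minimize the mean excess of the local loss $V(y+\eta)-\langle V(y+\eta)\rangle-u\eta$ over a threshold $\theta>0$. Define $z>0$ and $u$ by

$$\frac{V(y+z)+V(y-z)}2=\langle V(y+\eta)\rangle+\theta,\qquad u=\frac{V(y+z)-V(y-z)}{2z}.$$

With this hedge the loss exceeds $\theta$ exactly when $|\eta|>z$. The derivative of the convex objective is then $-\langle\eta\,1_{|\eta|>z}\rangle=0$, so $u$ is optimal. The step $z$ increases with $\theta$. For $y>0$, $u$ is nonincreasing in $z$, by the concavity of $d$ shown in Lemma 2(b). This proves, in the symmetric additive model, the flattening with the threshold observed in [5].

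Finally, consider a book of separately hedged calls. The proof of Theorem 2 is unchanged if $y_0$ is an independent symmetric unimodal variable. The savings therefore hold for any book whose strikes are distributed in this way around the spot.

They cannot hold for each strike separately. Any hedge that rises monotonically from 0 to 1 satisfies $\int|\phi(y+\eta)-\phi(y)|\,dy=|\eta|$. Hence

$$\int K\,dx_s=\sum_{i=0}^{N-2}\langle|\eta_i|\rangle,$$

whatever the risk measure. What is saved near the money is exactly offset at more distant strikes.

In conclusion, for symmetric unimodal returns, giving more weight to large risks flattens the static hedge at every strike. For Gaussian variance mixtures, it strictly lowers the Gamma cost of at-the-money options and of books centred on the spot. With observed, positively dependent volatility, the exact dynamic exponential hedge has both advantages over the variance hedge. Skewed returns and the exact dynamic quartic hedge, which depends on accumulated wealth, are not covered by these results.

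**References**

[1] J.-P. Bouchaud and D. Sornette, J. Phys. I France 4 (1994) 863.

[2] M. Schweizer, Variance-optimal hedging in discrete time, Math. Oper. Res. 20 (1995) 1.

[3] J.-P. Bouchaud and M. Potters, *Theory of Financial Risks*, Cambridge University Press (2000).

[4] F. Selmi and J.-P. Bouchaud, Hedging large risks reduces the transaction costs, cond-mat/0005148.

[5] B. Pochart and J.-P. Bouchaud, Option pricing and hedging with minimum local expected shortfall, cond-mat/0308570.

[6] F. Delbaen, P. Grandits, T. Rheinländer, D. Samperi, M. Schweizer and C. Stricker, Exponential hedging and entropic penalties, Math. Finance 12 (2002) 99.

[7] V. Henderson, D. Hobson, S. Howison and T. Kluge, A comparison of option prices under different pricing measures in a stochastic volatility model with correlation, Rev. Deriv. Res. 8 (2005) 5.

[8] A. Cohen and Y. Dolinsky, A scaling limit for utility indifference prices in the discretized Bachelier model, arXiv:2102.11968.

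[9] Y. Kovchegov, A new life of Pearson's skewness, arXiv:2009.10305.

[10] S. Karlin, *Total Positivity*, Stanford University Press (1968).

[11] R. S. Ellis, J. L. Monroe and C. M. Newman, The GHS and other correlation inequalities for a class of even ferromagnets, Commun. Math. Phys. 46 (1976) 167.
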